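\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nir}{Nir}
\DeclareMathOperator{\full}{full}
\DeclareMathOperator{\wt}{wt}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\title[Noncrossing chains and Jucys--Murphy elements]
{Multivariate enumeration of noncrossing chains and Jucys--Murphy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncrossing partitions, Jucys--Murphy elements, hook formulas}

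\begin{document}

\begin{abstract}
Josuat-Vergès counted the maximal chains of noncrossing partitions of a finite Coxeter group, with a weight $q$ on each step that is not an interval refinement. We give each step its own parameter. For every finite Coxeter group of rank $n$, the resulting polynomial is the trace of $\prod_i(1+(q_i-1)J_i)$, where the $J_i$ are the Jucys--Murphy elements, in a permutation representation of $\Sym_n$ whose character we compute in all types. The formula extends to arbitrary multichains, with two parameters for each step and a starting point of prescribed type. We deduce the correlations between the steps of a random chain, which confirms an expectation of Igusa, and a multivariate hook formula in every type.
\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible finite Coxeter group $W$, with rank $n$, degrees $d_1,\dots,d_n$ and Coxeter number $h$. Its noncrossing partition lattice has $n!h^n/|W|$ maximal chains \cite{deligne,chapoton}. For such a chain $\Pi=(\pi_0,\dots,\pi_n)$, let $\Nir(\Pi)$ be the set of $i$ such that $\pi_{i-1}$ is not an interval refinement of $\pi_i$. The main result of Josuat-Vergès \cite[Proposition~3.6]{JV} is
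\begin{equation}\label{jv}
 \sum_\Pi q^{\#\Nir(\Pi)}=\frac{n!}{|W|}\prod_{i=1}^n\big(d_i+q(h-d_i)\big).
\end{equation}

It has since been refined in two directions. Douvropoulos and Josuat-Vergès \cite{DJV} kept a single parameter and let the chains start in any parabolic conjugacy class. The other direction is to record the set $\Nir(\Pi)$ itself, through
\[
 M(W;q_1,\dots,q_n)=\sum_\Pi\ \prod_{i\in\Nir(\Pi)}q_i .
\]
Biane and Josuat-Vergès \cite{BJV1} showed that this is a product of linear factors in type A, where they also treated factorizations into longer cycles. The product was found again by Igusa \cite{igusa} in terms of exceptional sequences, and extended to type B by Igusa and Sen \cite{IS}; bijective proofs are in \cite{CEFY}. Igusa noticed that there is no such product for $D_4$, and expected the same for all of $D_n$, $E_6$, $E_7$, $E_8$, $F_4$. To our knowledge, only a recursion was available for these groups.

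We first determine this polynomial for all $W$ (Theorem~\ref{thmax}):
\begin{equation}\label{main}
 M(W;q_1,\dots,q_n)=\chi_W\Big(\prod_{i=1}^n\big(1+(q_i-1)J_i\big)\Big).
\end{equation}
Here $J_i=(1\,i)+\dots+(i-1\ i)$ lies in the group algebra of $\Sym_n$, and $\chi_W$ is a class function on $\Sym_n$ that depends only on the flag $f$-vector of the lattice. We then drop the restriction to maximal chains. Theorem~\ref{thmulti} counts all multichains that start in a given conjugacy class, with two parameters for each step. Both proofs are case-free, and rest on a commutation relation proved in Section~\ref{seccomm}.

Next (in Section~\ref{secchar}) we compute $\chi_W$ in every type. For instance,
\[
 \chi_{D_n}(\sigma)=(n-1)^{\cyc(\sigma)-1}\big(n-2+\fix(\sigma)\big),
\]
where $\cyc$ and $\fix$ count cycles and fixed points. We prove that $\chi_W$ is always a permutation character, which extends results of Stanley \cite{stanley} and Hersh \cite{hersh} in types A and B. This part uses the classification, and we do not construct an action on the chains themselves.

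Applications come last. In Section~\ref{sechook} we show that the $i$th step of a random maximal chain fails to be an interval refinement with probability $\frac{i-1}{n-1}\cdot\frac{h-2}{h}$. We also find all the covariances, prove what Igusa expected, and obtain hook formulas. Section~\ref{sectype} treats steps of prescribed types, and recovers the theorem of \cite{BJV1} on cycles as a special case.

\section{Definitions}

From now on $W$ may be reducible, unless we say otherwise. Let $S$ be the set of simple generators, $\Phi\supset\Phi^+$ the roots and positive roots, and $t_\beta$ the reflection along $\beta$. The letter $t$ always denotes a reflection. Let $\ell$ be the reflection length, and write $v\le w$ when $\ell(v)+\ell(v^{-1}w)=\ell(w)$. Fix a standard Coxeter element $c$, that is, a product of the elements of $S$ in some order. The noncrossing partition lattice is $\NC=[\hat0,c]$, where $\hat0$ is the identity.

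For $w\in\NC$, let $W_{(w)}$ be the pointwise stabilizer of $\Fix(w)$ and $\Phi_w$ its root system. The positive system $\Phi_w^+=\Phi_w\cap\Phi^+$ determines a set $S_w$ of simple generators. We use three known facts. The first two are in \cite[Chapter~2]{armstrong}, and the third is \cite[Proposition~3.4]{JV} or \cite[Proposition~3.1]{BJV2}.
\begin{enumerate}
\item[(N1)] The order is invariant under conjugation. If $\pi\le w$ and $u=\pi^{-1}w$, then $u\le w$, and $v\mapsto\pi v$ is an isomorphism $[\hat0,u]\to[\pi,w]$. The maps $v\mapsto v^{-1}u$ and $v\mapsto uv^{-1}$ are anti-automorphisms of $[\hat0,u]$.
\item[(N2)] All reflections are in $\NC$. For $v,w\in\NC$, we have $v\le w$ if and only if $W_{(v)}\subseteq W_{(w)}$.
\item[(N3)] Each $w\in\NC$ is the product of the elements of $S_w$ in some order.
\end{enumerate}

Following \cite{JV}, we call $\pi$ an \emph{interval refinement} of $w$, and write $\pi\sqsubseteq w$, if $S_\pi\subseteq S_w$. By (N2), these $\pi$ are the subwords of the word in (N3). We write $w_{\setminus s}$ for the subword that omits only $s\in S_w$.

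\begin{defi}
For $\pi\le w$, let $b(\pi,w)$ be the number of $s\in S_w$ such that $\pi\le w_{\setminus s}$. These are the simple generators of $W_{(w)}$ outside the support of $\pi$. Let
\[
 a(\pi,w)=\ell(w)-\ell(\pi)-b(\pi,w).
\]
\end{defi}

For a cover relation, $a(\pi,w)$ is $0$ if $\pi\sqsubseteq w$ and $1$ otherwise. Also $a(\hat0,w)=0$ for all $w$. For classical noncrossing partitions, $a(\pi,w)$ counts the blocks of $\pi$ that are nested under another block of $\pi$ within the same block of $w$.

We work in the incidence algebra of $\NC$. Its elements are the matrices $A(\pi,w)$ that vanish unless $\pi\le w$, and functions on $\NC$ are row vectors: $(\phi A)(w)=\sum_\pi\phi(\pi)A(\pi,w)$. Let $E_k$ be the indicator matrix of the relations $\pi\le w$ with $\ell(w)-\ell(\pi)=k$, and let $E(x)=\sum_kE_kx^k$. We split
\[
 E_1=U+D,
\]
where $U$ is the indicator matrix of the covers with $\pi\sqsubseteq w$, and $D$ is that of the other covers.

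A function on $\NC$ is a \emph{class function} if it takes the same value on elements that are conjugate in $W$. We identify a class function $g$ with the matrix with entries $g(\pi^{-1}w)$ for $\pi\le w$. By (N1), the product of $\phi$ and $g$ is then the class function $u\mapsto\sum_{v\le u}\phi(v)g(v^{-1}u)$. The substitution $v\mapsto v^{-1}u$ shows that this is symmetric in $\phi$ and $g$. So class functions form a commutative subalgebra $\mathcal C$, which contains the $E_k$.

Let $\Lambda$ be the algebra of symmetric functions in $\xi_1,\xi_2,\dots$, with its usual bases $e_\lambda,p_\lambda,m_\lambda$. Define a morphism $\rho:\Lambda\to\mathcal C$ by $\rho(e_k)=E_k$, and put $P_k=\rho(p_k)$. Then
\begin{equation}\label{logE}
 E(x)=\exp\Big(\sum_{j\ge1}(-1)^{j-1}P_j\frac{x^j}{j}\Big).
\end{equation}
For a permutation $\sigma$, we write $p_\sigma$ for the power sum indexed by its cycle type.

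\begin{defi}
A \emph{type} is a nonempty intersection $\X$ of $\NC$ with a conjugacy class of $W$, and $\one_\X$ is its indicator function. If the elements of $\X$ have length $n-k$, we call $k$ its corank and set
\[
 \chi_\X(\sigma)=\big(\one_\X\,\rho(p_\sigma)\big)(c)\qquad(\sigma\in\Sym_k).
\]
We extend $\chi_\X$ linearly to the group algebra. For $\X=\{\hat0\}$ we write $\chi_W$ and $\one_{\hat0}$.
\end{defi}

Proposition~\ref{propfull} below gives a direct combinatorial description of $\chi_\X$. The multichains from $\X$ to $c$ are counted according to their rank jumps by $F_\X=(\one_\X E(x_1)E(x_2)\cdots)(c)$. In particular, $F_W=F_{\{\hat0\}}$ is Ehrenborg's flag function \cite{ehrenborg} of $\NC$. Applying $\rho$ to the Cauchy identities for $\prod_{i,j}(1+x_i\xi_j)$ gives
\begin{equation}\label{cauchy}
 F_\X=\frac1{k!}\sum_{\sigma\in\Sym_k}\sgn(\sigma)\chi_\X(\sigma)p_\sigma(x),
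 \qquad
 F_W=\sum_{\lambda\vdash n}\rho(m_\lambda)(\hat0,c)\,e_\lambda(x).
\end{equation}
Since all standard Coxeter elements are conjugate, none of this depends on $c$.

\section{A commutation relation}\label{seccomm}

For $w\in\NC$, let $I(w)=\{\beta\in\Phi_w^+:w\beta<0\}$. By (N3) and the usual description of the inversions of a reduced word, $I(w)$ has $\ell(w)$ elements, and the products $wt_\beta$ with $\beta\in I(w)$ are exactly the $w_{\setminus s}$. Here $t_\beta$ and $s$ lie in the same irreducible factor of $W_{(w)}$. In particular,
\begin{equation}\label{crit}
 wt_\beta\sqsubseteq w\iff w\beta<0\qquad(\beta\in\Phi_w^+).
\end{equation}

For $t\le w$, let $h(t,w)$ be the Coxeter number of the irreducible factor of $W_{(w)}$ that contains $t$. The first lemma is a form of a classical result of Steinberg \cite{steinberg}; compare \cite[Proposition~3.2]{JV}.

\begin{lemm}\label{average}
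If a function $\psi$ on the reflections of $W_{(w)}$ is invariant under conjugation by $w$, then
\[
 \sum_{\beta\in I(w)}\psi(t_\beta)=\sum_{t\le w}\frac{2}{h(t,w)}\psi(t).
\]
\end{lemm}

\begin{proof}
We may assume that $W_{(w)}$ is irreducible, with rank $k$ and Coxeter number $h'$, so that $\#\Phi_w=kh'$. An orbit of $w$ on $\Phi_w$ has at most $h'$ elements. Its sum is fixed by $w$, hence is zero, so the orbit contains roots of both signs and therefore meets $I(w)$. As $\#I(w)=k$, there are exactly $k$ orbits, each of size $h'$ and each meeting $I(w)$ once. Now sum $\psi(t_\beta)$ over $\beta\in\Phi_w$.
\end{proof}

For a class function $\phi$, the lemma gives $(\phi U)(w)=\sum_{t\le w}2\phi(wt)/h(t,w)$. So $\phi U$ is again a class function, and
\begin{equation}\label{top}
 (\phi U)(c)=\tfrac2h\,(\phi E_1)(c)\qquad\text{if $W$ is irreducible.}
\end{equation}

Now let $\pi\le w$ and $u=\pi^{-1}w$. The atoms of $[\pi,w]$ are the $\pi t$, and its coatoms are the $wt$, where $t\le u$. Define
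\[
 \mathcal A=\{t\le u:\pi\not\sqsubseteq\pi t\},\qquad
 \mathcal B=\{t\le u:wt\sqsubseteq w\}.
\]
By definition, $\#\mathcal B=b(\pi,w)$.

\begin{lemm}\label{key}
The set $\{t_\beta:\beta\in I(u)\}$ is the disjoint union of $u^{-1}\mathcal Au$ and $\mathcal B$. In particular, $\#\mathcal A=a(\pi,w)$.
\end{lemm}

The last equality also follows from \cite[Corollary~4.10]{BJV2}, and the claim \eqref{claim} below is \cite[Lemma~3.4]{BJV2}. We give a direct proof.

\begin{proof}
We claim that
\begin{equation}\label{claim}
 \beta\in\Phi_u^+\ \text{ and }\ w\beta<0\quad\Longrightarrow\quad u\beta<0 .
\end{equation}
Let $t=t_\beta$. By \eqref{crit}, $wt=w_{\setminus s}$ for some $s\in S_w$. In the factorization $w_{\setminus s}=\pi\cdot ut$ the lengths add up, so $ut$ belongs to $W'=W_{(w_{\setminus s})}$. On the other hand $t\notin W'$, because $w\notin W'$. Expand vectors in the simple roots of $\Phi_w$, and let $\varphi$ be the coefficient of the root of $s$. This linear form is $W'$-invariant, and $\varphi(\beta)>0$. Hence $\varphi(u\beta)=-\varphi(ut\beta)=-\varphi(\beta)<0$, which proves the claim.

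By \eqref{crit} and \eqref{claim}, $\mathcal B$ consists of the $t_\beta$ with $\beta\in I(u)$ and $w\beta<0$.

Next let $\alpha\in\Phi_u^+$, and write $\alpha=-u\beta$, so that $t_\beta=u^{-1}t_\alpha u$. By \eqref{crit} applied to $\pi t_\alpha$, we have $t_\alpha\in\mathcal A$ if and only if $\pi\alpha<0$, that is, $w\beta>0$. In that case $\beta$ is positive, since otherwise $-\beta$ would contradict \eqref{claim}. So $\beta\in I(u)$. Conversely, each $\beta\in I(u)$ with $w\beta>0$ comes from the positive root $\alpha=-u\beta$. Thus $u^{-1}\mathcal Au$ consists of the $t_\beta$ with $\beta\in I(u)$ and $w\beta>0$.
\end{proof}

Let $\delta$ be the derivation $\sum_j\xi_j^2\,\partial/\partial\xi_j$ of $\Lambda$. It satisfies
\[
 \delta p_k=kp_{k+1},\qquad \delta e_k=e_1e_k-(k+1)e_{k+1}.
\]

\begin{prop}\label{comm}
We have $E(x)=\exp(xD)\exp(xU)$, and for all $f\in\Lambda$,
\begin{equation}\label{eqcomm}
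 \rho(f)D-D\rho(f)=U\rho(f)-\rho(f)U=\rho(\delta f).
\end{equation}
\end{prop}

\begin{proof}
On an interval of length $k+1$, the entry of $DE_k+E_kU$ is $\#\mathcal A+\#\mathcal B$. So Lemma~\ref{key} gives
\[
 DE_k+E_kU=(k+1)E_{k+1}.
\]
The coefficients of $\exp(xD)\exp(xU)$ satisfy the same recursion, whence the first assertion. Replacing $U$ by $E_1-D$ gives $E_kD-DE_k=\rho(\delta e_k)$. This extends to all $f$ by the Leibniz rule, since the $e_k$ generate $\Lambda$. Finally, $U+D$ commutes with $\rho(f)$.
\end{proof}

The link with the $J_i$ is the following variant of an identity of Jucys \cite{jucys}.

\begin{lemm}\label{jm}
The linear map $\sigma\mapsto p_\sigma$ sends $\prod_{i=1}^k(x_i+y_iJ_i)$ to
\[
 (x_kp_1+y_k\delta)\cdots(x_1p_1+y_1\delta)\cdot1 .
\]
\end{lemm}

\begin{proof}
A permutation of $\{1,\dots,i\}$ is obtained in a unique way from one of $\{1,\dots,i-1\}$, either by adding $i$ as a fixed point or by inserting it in a cycle. The first operation multiplies $p_\sigma$ by $p_1$. The sum of all insertions is multiplication by $J_i$. It acts on $p_\sigma$ as $\delta$, because a cycle of length $j$ offers $j$ places.
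\end{proof}

The same argument shows that
\begin{equation}\label{expand}
 \prod_{i=1}^k(x_i+y_iJ_i)=\sum_{\sigma\in\Sym_k}\sigma\prod_{i\text{ minimal in its cycle}}x_i\prod_{\text{other }i}y_i .
\end{equation}
Together with \eqref{logE} and the exponential formula, this gives, for a scalar $\tau$,
\begin{equation}\label{expo}
 \sum_{k\ge0}\frac{x^k}{k!}\,\rho\big((\tau p_1+\delta)^k\cdot1\big)
 =\sum_{k\ge0}\frac{x^k}{k!}\sum_{\sigma\in\Sym_k}\tau^{\cyc(\sigma)}\rho(p_\sigma)=E(-x)^{-\tau}.
\end{equation}

\section{Chains of noncrossing partitions}\label{secchains}

\begin{theo}\label{thmax}
\textup{(i)} Equation~\eqref{main} holds for every finite Coxeter group $W$.

\textup{(ii)} Let $W$ be irreducible, and let $\X$ be a type of corank $k$. Then
\[
 \sum_{\substack{\pi_k\lessdot\dots\lessdot\pi_0=c\\ \pi_k\in\X}}\ \prod_{i\,:\,\pi_i\not\sqsubseteq\pi_{i-1}}q_i
 =\chi_\X\Big(\prod_{i=1}^k\big(q_i+(1-q_i)(\tfrac2h+J_i)\big)\Big).
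\]
\end{theo}

Note that in (ii) the steps are numbered from the top.

\begin{proof}
Let $A_i=U+q_iD$. For (i), we need $(\one_{\hat0}A_1\cdots A_n)(c)$. Since $\one_{\hat0}D=0$, Equation~\eqref{eqcomm} gives
\begin{equation}\label{bottom}
 \one_{\hat0}\,\rho(f)D=\one_{\hat0}\,\rho(\delta f).
\end{equation}
As $A_i=E_1+(q_i-1)D$, multiplying $\one_{\hat0}\rho(f)$ by $A_i$ amounts to applying $p_1+(q_i-1)\delta$ to $f$. Start from $f=1$ and use Lemma~\ref{jm}.

For (ii), we need $(\one_\X A_k\cdots A_1)(c)$. By \eqref{eqcomm} and \eqref{top}, every class function $\phi$ satisfies
\begin{equation}\label{top2}
 \big(\phi\,U\rho(f)\big)(c)=\big(\phi\,\rho((\tfrac2hp_1+\delta)f)\big)(c).
\end{equation}
Write $A_i=q_iE_1+(1-q_i)U$. Since $\one_\X A_k\cdots A_{i+1}$ is a class function, we can absorb $A_1,A_2,\dots$ in turn into a factor $\rho(f)$ on the right, starting from $f=1$. Absorbing $A_i$ applies $q_ip_1+(1-q_i)(\frac2hp_1+\delta)$ to $f$. Lemma~\ref{jm} completes the proof.
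\end{proof}

\begin{rema}
Let us see what happens when all $q_i$ equal $q$. Let $X=\Fix(\pi)$ with $\pi\in\X$. Let $\eta_1,\dots,\eta_k$ be the Orlik--Solomon exponents of $X$, and $\iota$ the index of $W_{(\pi)}$ in its normalizer. The number of multichains $\pi_1\le\dots\le\pi_m$ with $\pi_1\in\X$ is known to be
\[
 K(m)=\big(\one_\X E(1)^m\big)(c)=\frac1\iota\prod_{i=1}^k(mh+1-\eta_i);
\]
see \cite{DJV}, and \cite{DJV2} for a case-free proof. By \eqref{expo}, the right-hand side of (ii) is $k!(q-1)^kK(-\tau)$ with $\tau=\frac2h+\frac q{1-q}$. This equals
\[
 \frac{k!}{\iota}\prod_{i=1}^k\big(\eta_i+1+q(h-\eta_i-1)\big),
\]
which is the formula of \cite{DJV}. For $\X=\{\hat0\}$ it is \eqref{jv}.
\end{rema}

We turn to arbitrary multichains $\Pi=(\pi_0\le\pi_1\le\dots\le\pi_r=c)$, with the weight
\[
 \wt(\Pi)=\prod_{i=1}^rx_i^{\,b(\pi_{i-1},\pi_i)}\,y_i^{\,a(\pi_{i-1},\pi_i)}.
\]
The terms of degree one in each pair $(x_i,y_i)$ come from the saturated chains counted above. For a sequence $\theta=(\theta_1,\theta_2,\dots)$, let
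\[
 F_\X[\theta]=\frac1{k!}\sum_{\sigma\in\Sym_k}\sgn(\sigma)\chi_\X(\sigma)\prod_{\gamma\text{ cycle of }\sigma}\theta_{|\gamma|}
\]
be the result of substituting $\theta_j$ for $p_j$ in $F_\X$.

\begin{theo}\label{thmulti}
\textup{(i)} Let $W$ be any finite Coxeter group, and $z_i=\sum_{j>i}(x_j-y_j)$. Then
\[
 \sum_{\Pi\,:\,\pi_0=\hat0}\wt(\Pi)=F_W[\theta],\qquad
 \theta_j=\sum_{i=1}^r\big((x_i+z_i)^j-z_i^j\big).
\]

\textup{(ii)} Let $W$ be irreducible, $\X$ any type, and $z_i=\sum_{j\le i}(y_j-x_j)$. Then
\[
 \sum_{\Pi\,:\,\pi_0\in\X}\wt(\Pi)=F_\X[\theta],\qquad
 \theta_j=\Big(1-\frac2h\Big)z_r^j+\sum_{i=1}^r\big((x_i+z_i)^j-z_i^j\big).
\]
\end{theo}

\begin{proof}
Let $Z(x,y)$ be the matrix with entries $x^{b(\pi,w)}y^{a(\pi,w)}$ for $\pi\le w$. We have to evaluate the product $Z=Z(x_1,y_1)\cdots Z(x_r,y_r)$.

The interval refinements of $w$ form a boolean lattice. So the $(v,w)$ entry of $\exp(zU)$ is $z^{\ell(w)-\ell(v)}$ if $v\sqsubseteq w$, and $0$ otherwise. The $v$ with $\pi\le v\sqsubseteq w$ are obtained by deleting from $w$ any subset of the $b(\pi,w)$ letters outside the support of $\pi$. By the binomial theorem and Proposition~\ref{comm},
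\begin{equation}\label{Z}
 Z(x,y)=E(y)\exp((x-y)U)=\exp(yD)\exp(xU).
\end{equation}
Proposition~\ref{comm} also gives
\begin{equation}\label{swap}
 E(y)\exp(zU)=\exp(zU)\,E(z)^{-1}E(y+z),
\end{equation}
since both sides are equal to $\exp(yD)\exp((y+z)U)$. In both parts of the theorem, $y_i+z_{i-1}=x_i+z_i$.

In (i), we use \eqref{swap} to move the exponentials to the left, and get
\[
 Z=\exp(z_0U)\prod_{i=1}^r\frac{E(x_i+z_i)}{E(z_{i-1})}.
\]
We have $\one_{\hat0}\exp(z_0U)=\one_{\hat0}E(z_0)$, because $\hat0\sqsubseteq w$ for all $w$. As $z_r=0$, it follows that $\one_{\hat0}Z=\one_{\hat0}\prod_iE(x_i+z_i)/E(z_i)$.

In (ii), we move the exponentials to the right, and get
\[
 Z=\Big(\prod_{i=1}^r\frac{E(x_i+z_i)}{E(z_{i-1})}\Big)\exp(-z_rU).
\]
By \eqref{top2} and \eqref{expo}, $(\phi\exp(-z_rU))(c)=(\phi E(z_r)^{-2/h})(c)$ for every class function $\phi$. As $z_0=0$, we obtain
\[
 (\one_\X Z)(c)=\Big(\one_\X\,E(z_r)^{1-2/h}\prod_{i=1}^r\frac{E(x_i+z_i)}{E(z_i)}\Big)(c).
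\]

In both cases, \eqref{logE} turns the product of the factors $E(\cdot)$ into $\exp(\sum_j(-1)^{j-1}\theta_jP_j/j)$. The exponential formula gives the result.
\end{proof}

For example, let $\X$ be the set of reflections of $A_3$, and $r=1$. Then $\chi_\X$ is $16$ on the identity of $\Sym_2$ and $4$ on the transposition. We have $\theta_1=\frac12(x+y)$ and $\theta_2=y^2-\frac12(y-x)^2$. So $F_\X[\theta]=8\theta_1^2-2\theta_2=3x^2+2xy+y^2$, which does count the six reflections by the size of their support.

\section{The character $\chi_W$}\label{secchar}

We write $\chi_\X(\mu)$ for the value on the cycle type $\mu$. For $u\in\NC$, let $\full(u)$ be the number of reflections of $W_{(u)}$ with full support. It is zero if $W_{(u)}$ is reducible.

\begin{prop}\label{propfull}
If $\ell(u)=k$, then $P_k(\hat0,u)=\full(u)$. Consequently,
\[
 \chi_\X(\mu_1,\dots,\mu_l)=\sum\full(u_1)\cdots\full(u_l),
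\]
summed over the factorizations $c=\pi u_1\cdots u_l$ with $\pi\in\X$ and $\ell(u_i)=\mu_i$.
\end{prop}

\begin{proof}
Since $\delta^{k-1}p_1=(k-1)!\,p_k$, Equation~\eqref{bottom} gives $P_k(\hat0,u)=(E_1\exp(D))(\hat0,u)$. By \eqref{Z}, $\exp(D)=Z(0,1)$. So this counts the reflections $t\le u$ with $b(t,u)=0$.
\end{proof}

The lattice of a product is the product of the lattices, so $F_{W\times W'}=F_WF_{W'}$. Equivalently, $\chi_{W\times W'}(\mu)=\sum\chi_W(\mu')\chi_{W'}(\mu'')$, summed over the ways to distribute the parts of $\mu$, regarded as distinct, between the two factors.

In the irreducible case there is a recursion in the style of Reading \cite{reading}. Let $\nu^{+i}$ be the partition $\nu$ with its $i$th part increased by one, and let $W_{\langle s\rangle}$ be the subgroup generated by $S\setminus\{s\}$.

\begin{prop}\label{proprec}
Let $W$ be irreducible, $\nu\vdash n-1$, and $\Sigma(\nu)=\sum_{s\in S}\chi_{W_{\langle s\rangle}}(\nu)$. Then
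\[
 \chi_W(\nu,1)=\tfrac h2\,\Sigma(\nu),\qquad
 \sum_i\nu_i\,\chi_W(\nu^{+i})=\big(\tfrac h2-1\big)\Sigma(\nu).
\]
\end{prop}

\begin{proof}
We have $\Sigma(\nu)=(\rho(p_\nu)U)(\hat0,c)$, so \eqref{top} gives the first equation. Subtracting, we get $(\rho(p_\nu)D)(\hat0,c)=(\frac h2-1)\Sigma(\nu)$. By \eqref{bottom}, this is the second one.
\end{proof}

In particular, for $n\ge2$, all the values of $\chi_W$ follow from its values on partitions with no part $1$. For the exceptional groups these are listed in Appendix~\ref{appen}. For $I_2(m)$ we have $F_W=e_1^2+(m-2)e_2$, so $\chi_W(1,1)=m$ and $\chi_W(2)=m-2$. The classical types are as follows.

\begin{prop}\label{classical}
For $\sigma\in\Sym_n$, we have
\begin{gather*}
 \chi_{A_n}(\sigma)=(n+1)^{\cyc(\sigma)-1},\qquad \chi_{B_n}(\sigma)=n^{\cyc(\sigma)},\\
 \chi_{D_n}(\sigma)=(n-1)^{\cyc(\sigma)-1}\big(n-2+\fix(\sigma)\big).
\end{gather*}
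\end{prop}

\begin{proof}
By results of Edelman \cite{edelman}, Reiner \cite{reiner}, and Athanasiadis and Reiner \cite{AR}, the numbers of chains with rank jumps $k_1,\dots,k_r$ in these three types are
\[
 \frac1{n+1}\prod_i\binom{n+1}{k_i},\qquad \prod_i\binom n{k_i},\qquad
 2\prod_i\binom{n-1}{k_i}+\sum_i\binom{n-2}{k_i-2}\prod_{j\ne i}\binom{n-1}{k_j}.
\]
Let $G=\prod_i(1+x_iz)=\sum_je_jz^j$. The first two formulas say that
\begin{equation}\label{FAB}
 F_{A_n}=\tfrac1{n+1}[z^n]G^{n+1},\qquad F_{B_n}=[z^n]G^n .
\end{equation}
The third says that $F_{D_n}=[z^n]G^{n-1}\big(2+\sum_i\frac{x_i^2z^2}{1+x_iz}\big)$. The inner sum equals $e_1z-zG'/G$, and $[z^n]zG'G^{n-2}=\frac n{n-1}[z^n]G^{n-1}$. Hence
\begin{equation}\label{FD}
 F_{D_n}=\tfrac{n-2}{n-1}[z^n]G^{n-1}+e_1[z^{n-1}]G^{n-1}.
\end{equation}
Now $[z^n]G^m=\frac1{n!}\sum_\sigma\sgn(\sigma)m^{\cyc(\sigma)}p_\sigma$, and multiplication by $e_1$ corresponds to induction from $\Sym_{n-1}$ to $\Sym_n$. It remains to compare with \eqref{cauchy}.
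\end{proof}

For example, in type $A_n$ the sum in Theorem~\ref{thmulti}(i) is
\[
 \frac1{n+1}[z^n]\prod_{i=1}^r\Big(\frac{1+(x_i+z_i)z}{1+z_iz}\Big)^{n+1}.
\]

\begin{theo}\label{thperm}
For every finite Coxeter group, $F_W=\sum_\lambda N_\lambda e_\lambda$ with nonnegative integers $N_\lambda$. Thus $\chi_W$ is the character of the permutation action of $\Sym_n$ on a disjoint union of sets $\Sym_n/\Sym_\lambda$, each taken $N_\lambda$ times.
\end{theo}

\begin{proof}
The second assertion follows from the first by \eqref{cauchy}. The $N_\lambda$ are integers because $F_W$ has integer coefficients. For their sign, we may assume that $W$ is irreducible. The dihedral case was given above, and types A, B, D follow from \eqref{FAB} and \eqref{FD}.

Let $W$ be exceptional. Let $\tilde m_\lambda$ be $m_\lambda$ times the product of the factorials of the multiplicities of the parts of $\lambda$. By \eqref{cauchy}, $\tilde N_\lambda=\rho(\tilde m_\lambda)(\hat0,c)$ is a positive multiple of $N_\lambda$. We have
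\[
 p_1\tilde m_\nu=\tilde m_{(\nu,1)}+\sum_i\tilde m_{\nu^{+i}},\qquad
 \delta\tilde m_\nu=\sum_i\nu_i\,\tilde m_{\nu^{+i}}.
\]
By \eqref{top} and \eqref{bottom}, the functions $\delta f$ and $(1-\frac2h)p_1f$ have the same image under $\rho(\cdot)(\hat0,c)$. Therefore
\[
 \big(1-\tfrac2h\big)\tilde N_{(\nu,1)}=\sum_i\big(\nu_i-1+\tfrac2h\big)\tilde N_{\nu^{+i}}.
\]
All the coefficients here are positive. By induction on the number of parts, it is enough to treat the $\lambda$ with no part $1$. These $N_\lambda$ are computed in Appendix~\ref{appen}, and they are positive.
\end{proof}

Keeping only two variables in Theorem~\ref{thperm} gives back the known $\gamma$-positivity of the rank generating function of $\NC$ \cite[Theorem~2.32]{athanasiadis}. We have not found a case-free proof of the theorem.

\begin{rema}
Equation~\eqref{main} does not extend to all well-generated complex reflection groups, whichever covers are declared to be interval refinements. The lattice of $G(3,3,3)$ has eight coatoms, each above three atoms (see \cite{BC}). So $\chi_W(2,1)=8$, and \eqref{main} would give $\chi_W(J_3)=16$ maximal chains with $3\in\Nir(\Pi)$. But the number of such chains must be a multiple of $3$.
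\end{rema}

\section{Correlations and hook formulas}\label{sechook}

Expanding \eqref{main} in the variables $q_i-1$ shows that, for $I\subseteq\{1,\dots,n\}$,
\begin{equation}\label{subset}
 \#\{\Pi:I\subseteq\Nir(\Pi)\}=\chi_W\Big(\prod_{i\in I}J_i\Big).
\end{equation}
Choose a maximal chain uniformly at random, and let $Y_i$ be the indicator of $i\in\Nir(\Pi)$.

\begin{theo}\label{thprob}
Let $W$ be irreducible of rank $n\ge2$. Then
\[
 \mathbb E(Y_i)=\frac{i-1}{n-1}\cdot\frac{h-2}h .
\]
If $n\ge4$ and $i<j$, then $\operatorname{Cov}(Y_i,Y_j)=\kappa\,(i-1)(n-j)$, where
\[
 \kappa=\frac1{2h^2\binom n4}\Big(\frac{n(2n-1)}{6(n-1)}(h-2)^2-\sum_{i=1}^n(h-d_i)^2\Big).
\]
The $Y_i$ are independent in types $A_n$, $B_n$, $H_3$ and $I_2(m)$. In all other types $\kappa>0$, with the values
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
 W&D_n&F_4&H_4&E_6&E_7&E_8\\ \hline
 \kappa&(n-1)^{-4}&1/81&13/2025&1/432&1/729&1/1125
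\end{array}
\]
\end{theo}

\begin{proof}
By \eqref{top}, $Y_n$ has mean $1-2/h$ and is independent of $(Y_1,\dots,Y_{n-1})$. Let $\chi_2$, $\chi_3$, $\chi_{22}$ be the values of $\chi_W/\chi_W(1^n)$ on a transposition, a $3$-cycle, and a product of two disjoint transpositions. By \eqref{subset}, $\mathbb E(Y_i)=(i-1)\chi_2$, and the case $i=n$ determines $\chi_2$.

For $i<j$, the product $J_iJ_j$ is a sum of $2(i-1)$ three-cycles and $(i-1)(j-3)$ products of two disjoint transpositions. Hence
\[
 \operatorname{Cov}(Y_i,Y_j)=(i-1)\big(2\chi_3+(j-3)\chi_{22}-(j-1)\chi_2^2\big).
\]
The second factor is affine in $j$ and vanishes at $j=n$. So it equals $\kappa(n-j)$ with $\kappa=\chi_2^2-\chi_{22}$.

By \eqref{jv}, $\sum_iY_i$ has the law of a sum of independent Bernoulli variables with means $1-d_i/h$. Comparing means and variances, and using $\sum_{i<j}(i-1)(n-j)=\binom n4$, we get
\[
 2\binom n4\kappa=\sum_i\mathbb E(Y_i)^2-\sum_i(1-d_i/h)^2.
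\]
This is the stated formula, and the table follows by inserting the degrees.

For $n\le3$, independence holds because $Y_1=0$ and $Y_n$ is independent of the others. In types A and B, $\chi_W$ is proportional to $\tau^{\cyc}$ for some $\tau$. By \eqref{expand}, the polynomial \eqref{main} is then proportional to $\prod_i(\tau+(q_i-1)(i-1))$.
\end{proof}

We now come to hook formulas. Given an ordering $(s_1,\dots,s_n)$ of $S$, let $h_i$ be the Coxeter number of the irreducible factor of $\langle s_1,\dots,s_i\rangle$ that contains $s_i$.

\begin{theo}\label{thhook}
For every finite Coxeter group,
\[
 \sum_{(s_1,\dots,s_n)}\ \prod_{i=1}^n\Big(1+q_i\,\frac{h_i-2}2\Big)=\chi_W\Big(\prod_{i=1}^n\big(1+(q_i-1)J_i\big)\Big).
\]
In type $D_n$, with $L_i(j)=n-1+(q_i-1)j$, both sides are equal to
\[
 (n-2)\prod_{i=2}^nL_i(i-1)+\sum_{k=1}^n\ \prod_{i<k}L_i(i-1)\prod_{i>k}L_i(i-2).
\]
\end{theo}

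\begin{proof}
Let $\phi$ be a class function. Lemma~\ref{average}, applied to $\psi(t)=h(t,w)\phi(wt)/2$, gives $(\phi E_1)(w)=\sum_{s\in S_w}h(s,w)\phi(w_{\setminus s})/2$. Therefore
\begin{equation}\label{hookrec}
 \big(\phi(U+qD)\big)(w)=\sum_{s\in S_w}\Big(1+q\,\frac{h(s,w)-2}2\Big)\phi(w_{\setminus s}).
\end{equation}
Iterating from $w=c$ shows that the left-hand side of the theorem is $M(W;q_1,\dots,q_n)$, and \eqref{main} applies.

In type D, use \eqref{expand} and Proposition~\ref{classical}. The term $(n-2)(n-1)^{\cyc(\sigma)-1}$ gives the first product. In the term $\fix(\sigma)(n-1)^{\cyc(\sigma)-1}$, choose a fixed point $k$ and sum over the permutations of the other letters.
\end{proof}

In type A, the orderings correspond to binary trees with decreasing labels, and $h_i-1$ is the hook length of the vertex $i$. We then recover the multivariate version \cite{BJV1} of Postnikov's formula \cite{postnikov}. For $D_4$ we get
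\[
 6(1+2q_4)(4+q_2+3q_3+q_2q_3),
\]
in agreement with the computation in \cite[Section~6]{igusa}.

Equation~\eqref{hookrec} is the recursion of \cite[Proposition~3.5]{JV}. It is also the recursion that \cite[Section~6]{igusa} gives for complete exceptional sequences, where $q_i$ marks the terms that are not relatively projective. So Theorem~\ref{thprob} applies to exceptional sequences, and proves the failure of independence expected there.

\section{Steps of prescribed type}\label{sectype}

The commutation relation has a version in which the steps carry arbitrary class functions. For $g\in\mathcal C$, let $\tilde g$ be the matrix with entries $a(\pi,w)g(\pi^{-1}w)$ for $\pi\le w$. For example, $\tilde E_1=D$.

\begin{prop}\label{propder}
The map $\delta_g:\phi\mapsto\phi\tilde g-\tilde g\phi$ is a derivation of $\mathcal C$, given by
\[
 (\delta_g\phi)(u)=\sum_{v\le u}\phi(uv^{-1})\,g(v)\Big(\ell(v)-\sum_{t\le v}\frac2{h(t,u)}\Big).
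\]
For $g_1,\dots,g_r\in\mathcal C$, summing over the multichains from $\hat0$ to $c$, we have
\[
 \sum_\Pi\prod_{i=1}^rg_i(\pi_{i-1}^{-1}\pi_i)\big(1+z_i\,a(\pi_{i-1},\pi_i)\big)
 =\big((g_r+z_r\delta_{g_r})\cdots(g_1+z_1\delta_{g_1})\cdot1\big)(c).
\]
\end{prop}

\begin{proof}
Let $\pi,w,u,\mathcal A,\mathcal B$ be as in Lemma~\ref{key}, and put $\psi(t)=\sum_{t\le v\le u}\phi(uv^{-1})g(v)$. This function is invariant under conjugation by $u$. For $v\le u$, the same lemma shows that $a(\pi,\pi v)$ counts the $t\in\mathcal A$ with $t\le v$. Likewise $b(wv^{-1},w)$ counts the $t\in\mathcal B$ with $t\le v$. Since $v^{-1}u$ and $uv^{-1}$ are conjugate, we get
\[
 (\tilde g\phi)(\pi,w)=\sum_{t\in\mathcal A}\psi(t),\qquad
 (\phi\tilde g)(\pi,w)=\sum_{v\le u}\phi(uv^{-1})g(v)\ell(v)-\sum_{t\in\mathcal B}\psi(t).
\]
By Lemmas~\ref{key} and~\ref{average}, the two sums of values of $\psi$ add up to $\sum_{t\le u}2\psi(t)/h(t,u)$. This gives the formula for $\delta_g\phi$, which is a class function of $u$. A commutator is a derivation. The last assertion follows as in Theorem~\ref{thmax}(i), because $\one_{\hat0}\tilde g=0$.
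\end{proof}

Let us apply this to $W=\Sym_{n+1}$. By Proposition~\ref{propfull}, $P_k$ is the indicator function of the $(k+1)$-cycles. Take $\phi=P_j$ and $g=P_k$. If $u$ is a product of two disjoint cycles, the factor in parentheses vanishes. If $u$ is a $(j+k+1)$-cycle, there are $\chi_{A_{j+k}}(j,k)=j+k+1$ terms, each equal to $k-k(k+1)/(j+k+1)$. No other $u$ contributes, so
\[
 \delta_{P_k}P_j=jk\,P_{j+k}.
\]
On the pair $(\hat0,c)$, a product of $l$ factors $P_j$ of total degree $n$ takes the value $(n+1)^{l-1}$. Hence, for the minimal factorizations of $c$ into cycles of lengths $k_1+1,\dots,k_r+1$,
\[
 \sum_\Pi\prod_{i=1}^r\Big(1+(q_i-1)\frac{a(\pi_{i-1},\pi_i)}{k_i}\Big)
 =\prod_{i=2}^r\big(n+1+(q_i-1)(k_1+\dots+k_{i-1})\big).
\]
When $c=(1,2,\dots,n+1)$, the number $a(\pi_{i-1},\pi_i)$ is $0$ for an interval refinement and $k_i$ otherwise. The identity is then Theorem~1 of \cite{BJV1}.

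\appendix

\section{The exceptional groups}\label{appen}

The Coxeter numbers and the subgroups $W_{\langle s\rangle}$ are:
\[
\begin{array}{c|c|l}
 H_3&10&I_2(5),\ A_2,\ A_1^2\\
 F_4&12&B_3,\ B_3,\ A_2A_1,\ A_2A_1\\
 H_4&30&H_3,\ A_3,\ I_2(5)A_1,\ A_2A_1\\
 E_6&12&D_5,\ D_5,\ A_5,\ A_4A_1,\ A_4A_1,\ A_2^2A_1\\
 E_7&18&E_6,\ D_6,\ A_6,\ D_5A_1,\ A_5A_1,\ A_4A_2,\ A_3A_2A_1\\
 E_8&30&E_7,\ D_7,\ A_7,\ E_6A_1,\ A_6A_1,\ D_5A_2,\ A_4A_3,\ A_4A_2A_1
\end{array}
\]
In each row of the table below, we first compute $\Sigma(\nu)$, listing its nonzero terms in the above order. These terms come from Proposition~\ref{classical}, the product rule and the earlier rows. The first equation of Proposition~\ref{proprec} then gives $\chi_W(\nu,1)$. In the second equation, the only unknown is $\chi_W(\lambda)$.

For example, the row $\nu=421$ of $E_8$ reads
\[
 4\chi_W(521)+2\chi_W(431)+\chi_W(422)=14\cdot880,
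\]
with $\chi_W(521)=15\cdot125$ and $\chi_W(431)=15\cdot111$.

The last column comes from $N_\lambda=\rho(m_\lambda)(\hat0,c)$ and the expansions $\tilde m_i=p_i$, $\tilde m_{ij}=p_ip_j-p_{i+j}$,
\begin{align*}
 \tilde m_{ijk}&=p_ip_jp_k-p_{i+j}p_k-p_{i+k}p_j-p_{j+k}p_i+2p_{i+j+k},\\
 \tilde m_{2222}&=p_2^4-6p_4p_2^2+3p_4^2+8p_6p_2-6p_8 .
\end{align*}

{\small
\[
\begin{array}{c|c|l|c|r|r}
 W&\nu&\Sigma(\nu)&\lambda&\chi_W(\lambda)&N_\lambda\\ \hline
 H_3&2&3+1=4&3&8&8\\ \hline
 F_4&3&3+3=6&4&10&10\\
 &21&9+9+1+1=20&22&28&9\\ \hline
 H_4&3&8+1=9&4&42&42\\
 &21&20+4+3+1=28&22&122&40\\ \hline
 E_6&5&3+3+1=7&6&7&7\\
 &41&16+16+6+1+1=40&42&32&25\\
 &32&12+12+6=30&33&27&10\\
 &221&64+64+36+5+5+2=176&222&160&13\\ \hline
 E_7&6&7+4+1=12&7&16&16\\
 &51&42+25+7+3+1=78&52&84&68\\
 &42&32+20+7+1=60&43&72&56\\
 &222&160+100+49+15=324&322&432&112\\ \hline
 E_8&7&16+5+1=22&8&44&44\\
 &61&108+36+8+7+1=160&62&260&216\\
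 &52&84+30+8+3=125&53&225&181\\
 &43&72+30+8+1=111&44&218&87\\
 &421&540+216+64+32+7+16+4+1=880&422&1490&420\\
 &322&432+180+64+24+5=705&332&1350&364\\
 &2221&2916+1296+512+160+49+192+60+15=5200&2222&9350&120
\end{array}
\]}

Every partition of $n$ with no part $1$ appears as some $\lambda$. This completes the determination of $\chi_W$ and the proof of Theorem~\ref{thperm}.

\end{document}
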